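\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\ee}{\mathsf e}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\sP}{\slashed{\mathcal P}}
\newcommand{\vt}{\vartheta}
\newcommand{\bv}{\bar\vartheta}

\begin{document}

\centerline{\Large\bf Anti-D3-brane Action in a Flux Background:}
\medskip
\centerline{\Large\bf All Orders in the Fermions}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We obtain in closed form the $\kappa$-gauge-fixed action of an anti-D3-brane in any warped type IIB background with imaginary self-dual 3-form flux. The result holds to all orders in the world-volume fermions and includes all their couplings to the scalars and the gauge field. The dilaton-axion may vary, and the background need not have supersymmetry or internal isometries. The fermionic potential is $2T/\cZ$, where $\cZ$ is a polynomial of degree four in the fermions whose coefficients are the warp factor, the 3-form flux and the unwarped curvature, with corrections from the dilaton-axion. The expansion terminates because of a $U(1)$ selection rule that becomes manifest after T-duality along the brane. For a D3-brane in the same backgrounds we find the four-fermion coupling and show that it is independent of the flux and of the warping.
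\end{abstract}

\section{Introduction}

The superspace action of a D-brane in a type II background has been known since 1996 \cite{kappa}. It is complete but implicit: to read off a coupling of the world-volume fermions, one has to expand the background superfields in the Grassmann coordinates. Gra\~na carried out this expansion to second order for a D3-brane in backgrounds with 4-dimensional Lorentz invariance \cite{Grana}. She found fermion masses proportional to $\star G_3-iG_3$ and dipole moments proportional to the gradient of the dilaton-axion. The quadratic action was later extended to all D$p$-branes, bosonic backgrounds and world-volume fluxes \cite{quadratic}. It is the starting point for studies of fermions on anti-D3-branes in warped throats \cite{antiD3}.

Much less is available beyond second order. Wulff obtained the type II supervielbein to fourth order \cite{Wulff}. Retolaza, Rogers, Tatar and Tonioni computed quartic terms for the M2 and D2-branes and explained how to transfer them to other branes \cite{RRTT}; they identify the rapid growth of the formulas as the main obstacle. A duality approach to higher orders on the anti-D3-brane was proposed in \cite{DEM}. All-order D3-brane actions are known in flat space \cite{APS} and in $AdS_5\times S^5$ \cite{MT}, where superspace is a coset. The latter geometry simplifies in the Killing gauge \cite{Killing}, which is not admissible for a static D3-brane but is compatible with the reversed orientation \cite{PST}.

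In this paper we find the all-order action of an anti-D3-brane in every background of the class studied by Giddings, Kachru and Polchinski \cite{GKP}. This class contains the Klebanov-Strassler throat \cite{KS}, warped Calabi-Yau and F-theory compactifications, and solutions with no supersymmetry. By charge conjugation, the same action describes a D3-brane in imaginary anti-self-dual flux, which is the component responsible for the masses found in \cite{Grana}. The result is Eq.~(\ref{action}). For constant dilaton-axion its potential is
\begin{equation}
V=\frac{2T}{\cZ},\qquad
\cZ=Z+\frac{e^{-\phi/2}}{12}H_{mnp}\,\bv\Gamma^{mnp}\vt
+\frac1{96}R_{mnpq}\,\bv\Gamma^{amn}\vt\;\bv\Gamma_a{}^{pq}\vt ,
\label{intro}
\end{equation}
with no further corrections in $\vt$. To our knowledge, no all-order D3-brane action has been given before in a background with 3-form flux on a curved internal space.

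The method is to T-dualize the four directions along the brane. These backgrounds then become solutions of D-instanton type \cite{GGP}, in which every field of negative $U(1)$ charge vanishes, and we show that this makes half of their superspace exactly solvable. The same duality was applied to the $AdS_5\times S^5$ string in \cite{KT}. The low components of the chiral superfield that appears, including its curvature term, were studied in \cite{HW,chiral}.

Section 2 describes the backgrounds and rewrites the action in T-dual variables. In Section 3 we solve for the superfields, and in Section 4 we assemble the action. Section 5 compares it with known limits and draws consequences for the 4-dimensional theory. Section 6 contains our conclusions. The Appendix lists conventions and fixes four numerical constants.

\section{Action from T-duality}

In the string frame the action is
\begin{equation}
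S=-T\int d^4\zeta\,e^{-\Phi}\sqrt{-\det({\bf g}+f+{\bf B})}
+T\int {\bf C}\wedge e^{f+{\bf B}} ,
\label{S0}
\end{equation}
where $\Phi$, ${\bf g}$, ${\bf B}$, ${\bf C}$ are pulled-back superfields and $f$ is the world-volume field strength. The R-R field strengths are $F=(d+H\wedge)C$ with $H=dB$, so our $B$ is minus that of \cite{Grana}.

We consider any bosonic solution of the form
\begin{align}
ds^2&=e^{\phi/2}\left(Z^{-1/2}\eta_{\mu\nu}dx^\mu dx^\nu+Z^{1/2}g_{mn}dy^mdy^n\right),
\qquad F_3=e^{-\phi}\star H,\nonumber\\
F&=F_1+F_3+\star dZ+d^4x\wedge\left[(d+H\wedge)(-Z^{-1})-e^{2\phi}\star F_1\right].
\label{bg}
\end{align}
All fields depend only on $y$, the forms $H,F_1,F_3$ are internal, and $\star$ is the Hodge star of $g$. The flux $G_3=F_3+ie^{-\phi}H$ obeys $\star G_3=iG_3$. The field equations include
\begin{equation}
\nabla^2Z=-e^{-\phi}|H|^2,\qquad
R_{mn}=\tfrac12\left(\partial_m\phi\,\partial_n\phi+e^{2\phi}\partial_mC_0\,\partial_nC_0\right).
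\end{equation}
We work away from sources. A brane with $x^\mu=\zeta^\mu$ has potential $2T/Z$, so (\ref{S0}) describes an anti-D3-brane.

No superfield depends on $x^\mu$. Bandos and Julia showed that the bosonic T-duality rules, applied to the superfields, map solutions of the type II superspace constraints with an isometry into each other, leaving the other coordinates unchanged \cite{BJ}. We apply this four times. Call the dual coordinates $\tilde x_\mu$, and put $\xi_\mu=d\tilde x_\mu$ and $\xi^4=\xi_0\wedge\xi_1\wedge\xi_2\wedge\xi_3$. On the 8-dimensional space $(\zeta^i,\tilde x_\mu)$ define
\begin{equation}
\mathbb B=f+\tilde B+dx^\mu\wedge\xi_\mu ,\qquad \mathbb M=\tilde g+\mathbb B ,
\end{equation}
where tildes denote dual string frame superfields.

In this notation the duality rules are the following. The matrix ${\bf g}+f+{\bf B}$ is the Schur complement of the $\tilde x\tilde x$ block $\mathcal N$ of $\mathbb M$, and $e^{-\Phi}=e^{-\tilde\phi}\sqrt{-\det\mathcal N}$. The R-R rule is the Fourier transform ${\bf C}\wedge e^{f+{\bf B}}=\int_\xi\tilde C\wedge e^{\mathbb B}$ \cite{Hori}, where $\int_\xi$ extracts the coefficient of $\xi^4$. Hence, exactly,
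\begin{equation}
S=-T\int d^4\zeta\,e^{-\tilde\phi}\sqrt{\det\mathbb M}+T\int\!\!\int_\xi\tilde C\wedge e^{\mathbb B}.
\label{S1}
\end{equation}
Shifts of $\tilde x_\mu$ by functions of the other superspace coordinates, and $\tilde x$-independent gauge transformations of $\tilde B$, are absorbed by redefining $x^\mu$ and the gauge field. We are therefore free to use normal coordinates in the dual superspace.

One of the four directions is timelike. The rules are algebraic and hold in the complexified theory, which is all we need. The only effect is the usual factor of $i$ \cite{Hull}: with $\tilde\phi$ and $\tilde C$ real, the type IIB R-R potentials are $-i\tilde C$. Fields that are normally complex conjugates, such as $\tilde\tau$ and $\tilde\tau^*$, become independent.

The bosonic dual of (\ref{bg}) has $e^{\tilde\phi}=Z$ and $\tilde H=H$. Its Einstein metric and R-R fields are
\begin{align}
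\hat g&=e^{-\phi/2}\eta^{\mu\nu}\xi_\mu\xi_\nu+e^{\phi/2}g_{mn}dy^mdy^n,\nonumber\\
\tilde F&=(d+H\wedge)(-Z^{-1})-e^{2\phi}\star F_1+\xi^4\wedge(F_1+F_3+\star dZ).
\label{dualbg}
\end{align}
In particular
\begin{equation}
\tilde\tau^*=-i\tilde C_0-ie^{-\tilde\phi}=0,\qquad
\tilde G_3^*=-i\tilde F_3-ie^{-\tilde\phi}\tilde H=0 .
\label{half}
\end{equation}
These two equations drive the rest of the calculation.

Let $[\omega]$ be the contraction of a form with gamma matrices in the orthonormal frame $\hat e^a$ of $\hat g$, and let a slash denote the same contraction in the frame $e^m$ of $g$. With $\gamma=\Gamma_{0123}$ and $\gamma_6=\Gamma_{456789}$ we have $\gamma^2=-1$ and
\begin{equation}
[\tilde F_5]=e^{3\phi/4}\,\slashed\partial C_0\,(\gamma-\gamma_6).
\label{F5}
\end{equation}
The Grassmann coordinate $\theta$ has the chirality annihilated by a self-dual 5-form, so $\gamma\theta=\gamma_6\theta$. On spinors $\chi$ of the opposite chirality, (\ref{dualbg}) gives the duality relations
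\begin{equation}
[\tilde F_7]\chi=-[H]\chi,\qquad [\tilde F_9]\chi=[dZ]\chi .
\label{duality}
\end{equation}

\section{Superfields from $U(1)$ covariance}

We use three standard properties of type IIB superspace in the Einstein frame \cite{HW,forms,Wulff,chiral}.
\begin{enumerate}
\item The structure group contains a $U(1)$ with connection $Q$. The spinor vielbein $E$ and the coordinate $\theta$ have charge $\frac12$, and the dilatino has charge $\frac32$. The bosonic covariant fields are the neutral curvature and 5-form, the 3-form $G$ of charge 1, the scalar field strength $P$ of charge 2, and their partners $G^*$, $P^*$ of opposite charge.
\item The 3-form and 7-form field strengths are $SL(2)$ doublets and the 9-form is a triplet. They are converted to forms of definite charge by the scalars $V_\pm$, which obey $DV_+=V_-P$ and $DV_-=V_+P^*$; positive charges are multiplied by $V_-$. These forms have at most two spinor legs. Components with two are constant gamma matrices, and components with one are linear in the dilatino.
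\item In normal coordinates about a bosonic solution, the expansion coefficients of the supervielbein, the connections and the covariant forms are Lorentz and $U(1)$ covariant polynomials in the bosonic covariant fields and their derivatives.
\end{enumerate}

Restrict all superfields to the $(10|16)$-dimensional slice $\theta^*=0$. In a form of charge $q$, the term of degree $n$ in $\theta$ and $D\theta$ has a coefficient of charge $q-n/2$. By (\ref{half}), $P^*$ and $G^*$ vanish in the background together with all their derivatives, so no coefficient of negative charge can be built. This proves the selection rule:
\begin{quote}
On the slice, a form of charge $q$ is a polynomial of degree at most $2q$ in $\theta$ and $D\theta$. It vanishes if $q<0$.
\end{quote}

It follows that $E^*=P^*=G^*=0$ on the slice. The vector vielbein, the connections and $\tilde F_5$ are equal to their bosonic values. The spinor vielbein is exactly linear. Writing $\ee=\hat e^a\Gamma_a$, its most general form is
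\begin{equation}
\psi\equiv E=\cD\theta=\hat\nabla\theta+\kappa\,[\tilde F_5]\,\ee\,\theta ,
\label{psi}
\end{equation}
with $\kappa$ a constant. Here we have chosen the gauge $Q=0$, which is possible because $dQ\propto P\wedge P^*=0$.

In this gauge $V_-$ is constant. Thus $\tilde H$ and $\tilde F_7$ are constant multiples of forms of charge 1, and $\tilde F_9$ is a constant multiple of a form of charge 2. (The neutral part of the triplet is independent of $\theta$ and vanishes at $\theta=0$.) The superfield
\begin{equation}
\cZ=e^{\tilde\phi}
\end{equation}
is a component of $V_+V_-$, so $d\cZ$ is a constant multiple of $P$. Therefore $\cZ$ has degree at most four. Since (\ref{half}) holds on the whole slice,
\begin{equation}
\tilde F=(d+\tilde H\wedge)(-\cZ^{-1})+\tilde F',\qquad
\tilde F'=\tilde F_5+\tilde F_7+\tilde F_9 .
\label{split}
\end{equation}

Charge and dimension now leave only the following terms:
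\begin{align}
\tilde H&=h-\bar\psi\,\ee\,\psi, &
\tilde F_7&=h_7+c\,\bar\psi\,\ee^5\psi, &
\tilde F_9&=h_9+c'\,\bar\psi\,\ee^8\Lambda,\nonumber\\
d\cZ&=h_1+\bar\psi\Lambda, &
\hat\nabla\Lambda&=a\,[h]\psi+\hat e^b(\cdots)_b .
\label{forms}
\end{align}
The forms $h,h_1,h_7,h_9$ have only bosonic legs, and $\Lambda=\partial\cZ/\partial\bar\theta$. The first equation fixes the normalization of $\theta$. The duality relations remain $[h_7]\chi=-[h]\chi$ and $[h_9]\chi=[h_1]\chi$, because no dilatino bilinear has charge 1 or 2. The constants do not depend on the background. In the Appendix we determine them from the Bianchi identities:
\begin{equation}
\kappa=\frac1{16},\qquad c=\frac1{5!},\qquad c'=-\frac1{8!},\qquad a=1 .
\label{constants}
\end{equation}

Let $\iota$ be contraction with the vector field $\theta\,\partial/\partial\theta$. Then $\iota\psi=\theta$, $\iota\hat e^a=0$, and $N=d\iota+\iota d$ counts the degree in $\theta$. From (\ref{forms}) we get $\iota\tilde H=2b$ with $b=-\bar\theta\ee\psi$. Since $\tilde H$ is closed,
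\begin{equation}
\tilde H=H+db,\qquad h=H+\bar\theta\,\ee\,\cR\theta,\qquad \cR=\cD^2 ,
\label{h}
\end{equation}
where the second equation uses (\ref{A1}).

Next, $N\cZ=\bar\theta\Lambda$ and $N\Lambda=[h]\theta$. Solving degree by degree gives $\cZ=Z+\cZ_2+\cZ_4$ with
\begin{equation}
\cZ_2=\frac12\bar\theta[H]\theta,\qquad
\cZ_4=\frac1{24}\,\bar\theta\Gamma^{abc}\theta\;\bar\theta\Gamma_a\cR_{bc}\theta .
\label{Z10}
\end{equation}

It remains to find the R-R potentials. The form $e^b\wedge\tilde F'$ is closed under $d+H\wedge$, and the anticommutator of this operator with $\iota$ is again $N$. Also $\iota b=0$, so
\begin{equation}
\iota(e^b\wedge\tilde F')=e^b\wedge\Big(2c_6-\frac1{8!}\bar\theta\ee^8\Lambda\Big),
\qquad c_6=\frac1{5!}\bar\theta\,\ee^5\psi .
\end{equation}
Dividing each term by its degree gives a potential for the fermionic part of $e^b\wedge\tilde F'$. Through form degree eight it is $c_6+c_8$, with
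\begin{equation}
c_8=\frac12\,b\wedge c_6-\frac1{8!}\,\bar\theta\,\ee^8\frac{\partial}{\partial\bar\theta}
\Big(\frac12\cZ_2+\frac14\cZ_4\Big).
\label{c8}
\end{equation}
Let $\mathbb B_0=\mathbb B-b=f+B+dx^\mu\wedge\xi_\mu$, and let $\tilde C'$ be the bosonic potential of $\tilde F'$. Up to an exact form, the Wess-Zumino integrand of (\ref{S1}) is
\begin{equation}
-\cZ^{-1}e^{\mathbb B}+(\tilde C'+c_6+c_8)\wedge e^{\mathbb B_0}.
\label{WZ}
\end{equation}
The string frame metric on the slice is $\tilde g=\cZ^{1/2}\hat g$. Every ingredient of (\ref{S1}) is now known exactly.

\section{Couplings from the $\kappa$-symmetric action}

We return to the original variables. Put $\ee=e^{\phi/4}(u+v)$, where
\begin{equation}
u=e^m\Gamma_m,\qquad v=e^{-\phi/2}\xi_\mu\Gamma^\mu .
\end{equation}
These matrix-valued 1-forms commute with each other. For the metric (\ref{dualbg}), using (\ref{F5}),
\begin{align}
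\hat\nabla&=\nabla+\tfrac18(u-v)\slashed\partial\phi-\tfrac18d\phi,\nonumber\\
\tfrac1{16}[\tilde F_5]\ee\,\theta&=\tfrac18e^\phi\left(2\,dC_0-(u-v)\slashed\partial C_0\right)\gamma\theta ,
\end{align}
where $\nabla$ is the spin connection of $g$. With $\theta=e^{\phi/8}\vt$, Eq.~(\ref{psi}) becomes
\begin{equation}
\psi=e^{\phi/8}\Big(D\vt+\frac18(u-v)\sP\vt\Big),
\label{psi6}
\end{equation}
where
\begin{equation}
D=\nabla+\tfrac14e^\phi dC_0\,\gamma,\qquad \cP=d\phi-e^\phi dC_0\,\gamma .
\end{equation}
The Majorana-Weyl spinor $\vt(\zeta)$ will be the world-volume fermion.

\subsection*{The super warp factor}

Let $\cP'=2\,d\phi-\cP$. Squaring the connection in (\ref{psi6}) gives
\begin{align}
\cR={}&D^2-\tfrac18u\wedge\nabla\sP+\tfrac18v\wedge(\nabla-\tfrac12\cP')\sP\nonumber\\
&+\tfrac1{64}(u-v)\wedge(2\cP-u\sP+v\sP')\sP .
\end{align}
By the Fierz identity (\ref{fierz}), terms of the form $(u+v)\wedge(\cdots)$ do not contribute to $\cZ_4$. We may therefore replace $v$ by $-u$ whenever it stands on the left, which turns $\cR$ into
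\begin{equation}
D^2-\tfrac14u\wedge(\nabla-\tfrac12d\phi)\sP-\tfrac1{16}u^2\slashed\partial\phi\,\sP .
\end{equation}
The powers of $e^\phi$ cancel in $\cZ_4$, and (\ref{Z10}) becomes
\begin{equation}
\boxed{\;\cZ=Z+\frac12e^{-\phi/2}\,\bv\slashed H\vt
+\frac1{24}\,\bv\Gamma^{amn}\vt\;\bv\Gamma_a\mathcal K_{mn}\vt\;}
\label{Z}
\end{equation}
where $a$ runs over all ten directions and
\begin{align}
\mathcal K_{mn}={}&\tfrac14R_{mnpq}\Gamma^{pq}+\tfrac12e^\phi\partial_{[m}\phi\,\partial_{n]}C_0\,\gamma\nonumber\\
&-\tfrac12\Gamma_{[m}\big(\nabla_{n]}-\tfrac12\partial_{n]}\phi\big)\sP
-\tfrac18\Gamma_{mn}\,\slashed\partial\phi\,\sP .
\label{K}
\end{align}

\subsection*{The action}

Inserting (\ref{psi6}) in $b$ gives $b=b_2+A^\mu\wedge\xi_\mu+\frac12\beta^{\mu\nu}\xi_\mu\wedge\xi_\nu$, with
\begin{align}
A^\mu&=\bv\Gamma^\mu D\vt,\qquad
\beta^{\mu\nu}=\tfrac14e^{-\phi/2}\,\bv\Gamma^{\mu\nu}\sP\vt,\nonumber\\
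b_2&=-e^{\phi/2}\,\bv\big(uD\vt+\tfrac18u^2\sP\vt\big).
\end{align}
Define $\Pi^\mu=dx^\mu+A^\mu$, $\cF_0=f+B$ and $\cF=\cF_0+b_2$. Then
\begin{equation}
\mathbb M=\begin{pmatrix}
\cZ^{1/2}e^{\phi/2}g_{mn}\partial_iy^m\partial_jy^n+\cF_{ij}&\Pi_i{}^\nu\\[2pt]
-\Pi_j{}^\mu&\cZ^{1/2}e^{-\phi/2}\eta^{\mu\nu}+\beta^{\mu\nu}
\end{pmatrix}.
\label{M}
\end{equation}
Its antisymmetric part is $\mathbb B$. We write ${\rm Pf}\,\mathbb B$ for the coefficient of $d^4\zeta\wedge\xi^4$ in $e^{\mathbb B}$. It equals $\det\Pi$ when $\beta=0$.

In (\ref{WZ}) we need the terms of $c_6$ with four, three and two powers of $v$. They follow from the binomial expansion of $(u+v)^5$ and $(u+v)^5(u-v)$, together with
\begin{gather}
v^4=-24e^{-2\phi}\xi^4\gamma,\qquad
v^3\wedge\xi_\mu=-6e^{-3\phi/2}\xi^4\gamma\Gamma_\mu,\nonumber\\
v^2\wedge\xi_\mu\wedge\xi_\nu=2e^{-\phi}\xi^4\gamma\Gamma_{\mu\nu}.
\end{gather}
For any 1-forms $X^\mu$ without $\xi$ legs we obtain
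\begin{equation}
\int_\xi c_6=c_2,\qquad
\int_\xi c_6\wedge X^\mu\wedge\xi_\mu=X^\mu\wedge s_\mu,\qquad
\int_\xi c_6\wedge\xi_\mu\wedge\xi_\nu=2\rho_{\mu\nu}.
\end{equation}
The last term of (\ref{c8}) contributes a 4-form $\omega_4$. Explicitly,
\begin{align}
c_2&=-e^{-\phi/2}\,\bv\gamma\big(uD\vt-\tfrac18u^2\sP\vt\big),\nonumber\\
s_\mu&=\tfrac12\,\bv\,u^2\gamma\Gamma_\mu D\vt,\nonumber\\
\rho_{\mu\nu}&=\tfrac1{12}e^{\phi/2}\,\bv\gamma\Gamma_{\mu\nu}\big(u^3D\vt+\tfrac1{16}u^4\sP\vt\big),\nonumber\\
\omega_4&=\tfrac1{24}\,\bv\gamma u^4\frac{\partial}{\partial\bv}\big(\tfrac12\cZ_2+\tfrac14\cZ_4\big).
\label{WZforms}
\end{align}
The form $\tilde C'$ reproduces the bosonic couplings to the internal potentials $C_0,C_2,C_4$. Collecting everything, we arrive at our main result:
\begin{equation}
\boxed{\begin{aligned}
\frac ST={}&-\int d^4\zeta\;\frac{\sqrt{\det\mathbb M}+{\rm Pf}\,\mathbb B}{\cZ}\\
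&+\int\Big[C_4+(C_2+c_2)\wedge\cF_0+\tfrac12C_0\,\cF_0\wedge\cF_0\\
&\qquad\quad+(dx^\mu+\tfrac12A^\mu)\wedge s_\mu+\tfrac12b_2\wedge c_2
+\tfrac12\beta^{\mu\nu}\rho_{\mu\nu}+\omega_4\Big]
\end{aligned}}
\label{action}
\end{equation}
No expansion in $\vt$, $f$ or $\partial y$ has been made.

For constant dilaton-axion, $\beta$ and $\cP$ vanish. The first line is then the bosonic action with the replacements $Z\to\cZ$, $dx^\mu\to\Pi^\mu$ and $B\to B+b_2$. In particular, the brane sees the metric
\begin{equation}
ds^2=e^{\phi/2}\left(\cZ^{-1/2}\,\Pi^\mu\Pi_\mu+\cZ^{1/2}g_{mn}dy^mdy^n\right).
\end{equation}
For flat $g$ and $H=0$ we have $\cZ=Z$, and this is the form familiar from the Killing gauge \cite{Killing}.

\subsection*{Gauge fixing}

We still have to show that $\theta^*=0$ fixes the $\kappa$-symmetry. Take $x^\mu=\zeta^\mu$ and constant $y$. To second order in $\vt$ and first order in $f$, the Lagrangian is
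\begin{equation}
\frac{\mathcal L}T=-\frac2Z-\frac2Z\,\bv\Gamma^\mu\partial_\mu\vt
+\frac{e^{-\phi/2}}{Z^2}\,\bv\slashed H\vt
+\frac{e^{-\phi/2}}{4Z}f_{\mu\nu}\,\bv\Gamma^{\mu\nu}\sP\vt .
\label{L2}
\end{equation}
The kinetic term is nondegenerate on the sixteen components of $\vt$, whereas the sixteen $\kappa$-directions are null directions of the kinetic term. The slice is therefore transverse to the $\kappa$-orbits at these configurations, and in an open neighbourhood of them.

The slice is also real in the original superspace. The timelike duality multiplies one of the two spinor vielbeins by $i$, and this cancels the $i$ in the complex combination $E$. To lowest order the gauge condition is the covariant one, $\Theta_2=\pm\Gamma_{0123}\Theta_1$.

\section{Gauge Theory on the Brane}

\subsection*{Known limits}

Set $\Theta=2Z^{-1/8}\vt$ in (\ref{L2}) and refer the indices to the warped Einstein metric. The fermionic terms become
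\begin{equation}
Z^{-1}\Big(-\frac12\bar\Theta\Gamma^iD_i\Theta
+\frac{e^{-\phi/2}}{24}H_{pqr}\bar\Theta\Gamma^{pqr}\Theta
+\frac{e^{-\phi/2}}{16}f^{ij}\,\bar\Theta\Gamma_{ij}\sP\Theta\Big).
\end{equation}
Up to signs and a chiral rotation, these are the kinetic term, mass and dipole moments of \cite{Grana} for imaginary anti-self-dual flux, with the same coefficients.

There is also a test at fourth order. Keep the part of $\cZ_4$ in which all four spinors have the same eigenvalue of $\gamma$. This product of fermions transforms in the ${\bf 20'}$ of $SO(6)$, and is described by $\Sigma^{mn}=\bv\Gamma^{pqm}\vt\,\bv\Gamma_{pq}{}^n\vt$. The Riemann tensor then enters only through the Ricci tensor, and (\ref{K}) gives
\begin{equation}
-\frac1{48}\Sigma^{mn}\Big(\nabla_m\cP_n-e^\phi\partial_mC_0\,\gamma\,\cP_n-\frac34\cP_m\cP_n\Big).
\end{equation}
For parallel D7-branes, $\tau=C_0+ie^{-\phi}$ is holomorphic in one coordinate $z$ and $g_{z\bar z}\propto{\rm Im}\,\tau$. The bracket is then proportional to
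\begin{equation}
\tau''+\frac{3i}4\,\frac{\tau'^2}{{\rm Im}\,\tau}.
\end{equation}
This is the combination required by 4-dimensional $\mathcal N=2$ supersymmetry. There, eliminating the auxiliary field $F$ contributes $\frac i2$ to the second coefficient, and eliminating $D$ contributes $\frac i4$.

\subsection*{The potential}

For constant $y$ and $\vt$, with $f=0$, we have $\det\mathbb M={\rm Pf}\,\mathbb B=1$ and the second integral in (\ref{action}) vanishes. Hence
\begin{equation}
V=\frac{2T}{Z+\cZ_2+\cZ_4},
\end{equation}
which reduces to (\ref{intro}) for constant $\tau$. This determines every non-derivative interaction, up to the one with sixteen fermions. The four-fermion term, for example, is
\begin{equation}
V_4=2T\Big(\frac{\cZ_2^2}{Z^3}-\frac{\cZ_4}{Z^2}\Big).
\end{equation}
At every order the flux enters only through powers of the mass term. No derivative of $H$ or $Z$, and no derivative of the curvature, ever appears in $V$.

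For massive fermions, field redefinitions can move terms between the potential and the derivative couplings. These statements refer to the variables of (\ref{action}), in which the derivative couplings are also known exactly.

\subsection*{The goldstino}

Suppose there is a spinor $\epsilon$ with $D\epsilon=\sP\epsilon=\slashed H\epsilon=0$, as in the $\mathcal N=1$ solutions of \cite{KS,GP}. Under $\vt\to\vt+\epsilon$, the form $\psi$ is invariant and $b$ changes by an exact form. Thus $h$ is invariant, and so are the second $\theta$-derivatives of $\cZ$. The derivative of $\cZ$ along $\epsilon$ is then linear in $\vt$. It equals $e^{-\phi/2}\bv\slashed H\epsilon$, which is zero.

The exact potential is therefore independent of the component $\lambda$ of $\vt$ along these spinors, the gaugino. When only $\lambda$ is excited, with $y$ fixed and $f=0$, Eq.~(\ref{action}) becomes
\begin{equation}
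S=-\frac{2T}Z\int d^4\zeta\,\det\left(\delta_i^\mu+\bar\lambda\Gamma^\mu\partial_i\lambda\right).
\end{equation}
This is the full Volkov-Akulov action. In a warped flux background it had been matched at quadratic order \cite{antiD3}; here it follows from the brane action to all orders.

\subsection*{D3-branes}

Finally, reverse the sign of the Wess-Zumino term, so that the probe is a D3-brane in the background (\ref{bg}). Its mass term vanishes \cite{Grana}. By (\ref{S1}), its static Lagrangian is $T(-e^{-\tilde\phi}-\tilde C_0)=-iT\tilde\tau^*$, and the admissible slice is now $\theta=0$.

In $P^*$, the coefficient of $(\theta^*)^n$ has charge $n/2-2$. It therefore vanishes for $n<4$. For $n=4$ it is neutral, so it contains only the curvature of $\hat g$ and $\tilde F_5$. The 3-form flux cannot appear before sixth order, and the gradient of $Z$ cannot appear before eighth order.

The neutral coefficient is the same universal polynomial as in $P$, with the sign of $\tilde F_5$ reversed. The kinetic and quartic terms are thus $-2Z^{-1}\bv\Gamma^\mu\partial_\mu\vt$ and $2Z^{-2}\cZ_4$, as for the anti-brane, but with $C_0\to-C_0$. After the rescaling $\vt\to Z^{1/2}\vt$ they read
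\begin{equation}
\frac{\mathcal L_{D3}}T=-2\,\bv\Gamma^\mu\partial_\mu\vt
+\frac1{12}\,\bv\Gamma^{amn}\vt\;\bv\Gamma_a\mathcal K_{mn}\vt\Big|_{C_0\to-C_0}+\cdots
\end{equation}
where the dots stand for other derivative couplings and for terms with six or more fermions. The four-fermion coupling contains neither the flux nor the warp factor. So the decoupling of imaginary self-dual flux from the D3-brane potential, found in \cite{Grana} at second order, persists at fourth order.

\section{Conclusions}

We have derived the action of an anti-D3-brane to all orders in its fermions, in any warped background with imaginary self-dual flux and arbitrary on-shell dilaton-axion. It is built from the quartic polynomial $\cZ$ and a short list of fermion bilinears. The simplification does not come from supersymmetry of the background. It comes from the fact that the T-dual solution contains fields of only one sign of the $U(1)$ charge.

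The result applies directly to an anti-brane anywhere in the Klebanov-Strassler throat, where one inserts the known warp factor, flux and deformed conifold curvature in (\ref{Z}). In supersymmetric backgrounds it shows that the gaugino drops out of the potential exactly and has the Volkov-Akulov action.

We have treated a single probe in a bosonic background, at the level of the action (\ref{S0}) and without higher-derivative corrections. When both duality components of the flux are present, Eq.~(\ref{S1}) still holds, but the selection rule no longer truncates the expansion and we do not have a closed form. For a D3-brane in self-dual flux we have determined the potential only through fourth order.

\section*{Appendix}

Indices $a,b$ are 10-dimensional, $\mu,\nu$ are 4-dimensional, $m,n$ are internal and $i,j$ label the world-volume. The metric is mostly plus and the $\Gamma^a$ are real. Complex conjugation does not reverse the order of fermions. For anticommuting Majorana spinors, $\bar\chi\Gamma^{(n)}\lambda=(-1)^{n(n+1)/2}\bar\lambda\Gamma^{(n)}\chi$. Signs from exchanging forms and from exchanging fermions are counted separately.

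Contractions of $p$-forms with gamma matrices, and norms, include a factor $1/p!$. We take $\omega\wedge\star\omega=|\omega|^2\,{\rm vol}$. The slash of $\star\omega$ is then $\slashed\omega\gamma_6$ for a 1-form and $-\slashed\omega\gamma_6$ for a 3-form, which gives (\ref{F5}) and (\ref{duality}). The antisymmetric cube of the ${\bf 16}$ is the irreducible ${\bf 560}$ and contains no vector-spinor. Hence
\begin{equation}
(\bar\theta\Gamma^{abc}\theta)\;\bar\theta\Gamma_{ab}=0 .
\label{fierz}
\end{equation}

We now derive (\ref{constants}). Below, $I$, $J$ and $K$ denote ordered sets of frame indices and are not summed. Since the constants are universal, each can be computed in any convenient solution with $P^*=G^*=0$.

\paragraph{A relation between $\kappa$ and $c$.}
From (\ref{psi}) and $\hat\nabla\ee=0$, for odd $n$,
\begin{equation}
d(\bar\theta\ee^n\psi)=\bar\psi\ee^n\psi-\bar\theta\ee^n\cR\theta
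+\kappa\,\bar\theta\big(\ee^n[\tilde F_5]\ee-\ee[\tilde F_5]\ee^n\big)\psi .
\label{A1}
\end{equation}
The last term vanishes for $n=1$. For $n=5$, take one component $\Gamma^I$ of $[\tilde F_5]$ and split $\ee=p+q$ into its parts along $I$ and along the complement $J$. The 1-forms $p$ and $q$ commute, and $\Gamma^I\ee=(p-q)\Gamma^I$. The bracket is therefore
\begin{equation}
\left((p+q)^5(p-q)-(p+q)(p-q)^5\right)\Gamma^I=8(p^5q-pq^5)\Gamma^I .
\end{equation}
Because $[\tilde F_5]\psi=0$, the dual component along $J$ contributes the same amount, and the second term above equals the first with $I$ replaced by $J$. Using $p^5\Gamma^I=5!\,\hat e^I$, the total is $16\cdot5!\,\ee\wedge\tilde F_5\wedge\psi$. The last term of (\ref{A1}) is thus $16\cdot5!\,\kappa\,b\wedge\tilde F_5$.

Contracting $d\tilde F_7=-\tilde H\wedge\tilde F_5$ with $\iota$ gives
\begin{equation}
\tilde F_7=\tilde F_7|_{\theta=0}+c\,d(\bar\theta\ee^5\psi)-b\wedge\tilde F_5 .
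\label{A2}
\end{equation}
According to (\ref{forms}) there is no term with a single $\psi$. Hence $16\cdot5!\,\kappa c=1$.

\paragraph{The constant $c$.}
Take a Ricci-flat metric and $\tilde F_5=0$, so that $\Psi=\cR\theta$ obeys $\Gamma^a\Psi_{ab}=0$. By (\ref{h}) and (\ref{A2}), the quadratic parts of $h$ and $h_7$ are $X=\bar\theta\ee\Psi$ and $-5!\,c\,Y$, where $Y=\bar\theta\ee^5\Psi/5!$.

Let $I$ be a spatial triple and $J$ its complement. Define $\Psi_I=\sum_{a<b\in I}\Gamma^{ab}\Psi_{ab}$, and $\Psi_J$ in the same way. The components of $X$ and $Y$ are
\begin{equation}
X_I=-\bar\theta\Gamma_I\Psi_I,\qquad Y_J=-\bar\theta\Gamma_J\Psi_J .
\end{equation}
Contracting $\Gamma^a\Psi_{ab}=0$ with $\Gamma^b$, first for $b\in I$ and then for $b\in J$, shows that $\Psi_I=\Psi_J$.

Write $\Gamma^J\chi=s\,\Gamma^I\chi$ with $s=\pm1$. The sign is reversed on the chirality of $\theta$, and $\Gamma_J=-\Gamma^J$ because $J$ contains the time direction. So $Y_J=sX_I$, and by covariance $[Y]\chi=[X]\chi$. The relation $[h_7]\chi=-[h]\chi$ now gives $c=1/5!$, and therefore $\kappa=1/16$.

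\paragraph{The constants $a$ and $c'$.}
The part of $d\tilde F_9+\tilde H\wedge\tilde F_7=0$ with two $\psi$'s is
\begin{equation}
-ac'\,\bar\psi\ee^8[h]\psi-\bar\psi\ee\psi\wedge h_7+\frac1{5!}\,h\wedge\bar\psi\ee^5\psi=0 .
\end{equation}
Take $h=\hat e^I$ and look at the component $\hat e^I\wedge\hat e^K$, where $K$ consists of five indices outside $I$. The middle term does not contribute. Since $\Gamma_I\Gamma_K\Gamma^I=\Gamma_K$, we get $-(8!\,ac'+1)\,\bar\psi\Gamma_K\psi=0$. Thus $ac'=-1/8!$.

Finally, work in flat space to first order in $H$, where $\Lambda=a[H]\theta$ obeys $\Gamma^b\partial_b\Lambda=0$. Let $J=\{0,\dots,8\}$ and $\Gamma^J\chi=s\,\Gamma^9\chi$. By duality, $h_9$ contains $s\,\partial_9\cZ\,\hat e^J$. The product $\tilde H\wedge\tilde F_7$ has no term with a single $\psi$, and the component of $d\tilde F_9$ along $\bar\psi\wedge\hat e^J$ is
\begin{equation}
s\,\partial_9\Lambda-8!\,c'\,\Gamma_J\sum_{b\in J}\Gamma^b\partial_b\Lambda
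=s\,(1+8!\,c')\,\partial_9\Lambda .
\end{equation}
This must vanish. Hence $c'=-1/8!$ and $a=1$.

\begin{thebibliography}{99}

\bibitem{kappa} M.~Cederwall, A.~von Gussich, B.~E.~W.~Nilsson and A.~Westerberg, hep-th/9610148; E.~Bergshoeff and P.~K.~Townsend, hep-th/9611173.

\bibitem{Grana} M.~Gra\~na, ``D3-brane action in a supergravity background: the fermionic story,'' hep-th/0202118.

\bibitem{quadratic} D.~Marolf, L.~Martucci and P.~J.~Silva, hep-th/0306066; L.~Martucci, J.~Rosseel, D.~Van den Bleeken and A.~Van Proeyen, hep-th/0504041.

\bibitem{antiD3} E.~A.~Bergshoeff, K.~Dasgupta, R.~Kallosh, A.~Van Proeyen and T.~Wrase, arXiv:1502.07627; N.~Cribiori, C.~Roupec, T.~Wrase and Y.~Yamada, arXiv:1906.07727.

\bibitem{Wulff} L.~Wulff, ``The type II superstring to order $\theta^4$,'' arXiv:1304.6422.

\bibitem{RRTT} A.~Retolaza, J.~Rogers, R.~Tatar and F.~Tonioni, ``Branes, fermions, and superspace dualities,'' arXiv:2106.02090.

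\bibitem{DEM} K.~Dasgupta, M.~Emelin and E.~McDonough, arXiv:1601.03409.

\bibitem{APS} M.~Aganagic, C.~Popescu and J.~H.~Schwarz, hep-th/9701166.

\bibitem{MT} R.~R.~Metsaev and A.~A.~Tseytlin, hep-th/9806095.

\bibitem{Killing} R.~Kallosh, ``Superconformal actions in Killing gauge,'' hep-th/9807206; I.~Pesando, hep-th/9808020; R.~Kallosh and J.~Rahmfeld, hep-th/9808038.

\bibitem{PST} P.~Pasti, D.~Sorokin and M.~Tonin, hep-th/9809213 and hep-th/9912076.

\bibitem{GKP} S.~B.~Giddings, S.~Kachru and J.~Polchinski, hep-th/0105097.

\bibitem{KS} I.~R.~Klebanov and M.~J.~Strassler, hep-th/0007191.

\bibitem{GGP} G.~W.~Gibbons, M.~B.~Green and M.~J.~Perry, hep-th/9511080.

\bibitem{KT} R.~Kallosh and A.~A.~Tseytlin, hep-th/9808088.

\bibitem{HW} P.~S.~Howe and P.~C.~West, Nucl.\ Phys.\ B238 (1984) 181.

\bibitem{chiral} S.~de Haro, A.~Sinkovics and K.~Skenderis, hep-th/0210080; M.~B.~Green and C.~Stahn, hep-th/0308061.

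\bibitem{BJ} I.~A.~Bandos and B.~Julia, ``Superfield T-duality rules,'' hep-th/0303075.

\bibitem{Hori} K.~Hori, hep-th/9902102.

\bibitem{Hull} C.~M.~Hull, hep-th/9806146.

\bibitem{forms} G.~Dall'Agata, K.~Lechner and M.~Tonin, hep-th/9806140; E.~A.~Bergshoeff, J.~Hartong, P.~S.~Howe, T.~Ort\'\i n and F.~Riccioni, arXiv:1004.1348, Section 2.

\bibitem{GP} M.~Gra\~na and J.~Polchinski, hep-th/0009211 and hep-th/0106014.

\end{thebibliography}

\end{document}
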